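# The exact range of the cyclic sieving conjecture for stretched skew tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson, Pfannerer, Rubey and Uhlin conjectured that the semistandard tableaux of shape $m\lambda/m\mu$ with entries at most $k$ carry an action of the cyclic group of order $m$ with sieving polynomial $s_{m\lambda/m\mu}(1,q,\dots,q^{k-1})$. Lee and Oh proved this for $m\mid k$ and found a counterexample for $(m,k)=(9,4)$. We prove that the conjecture holds for $(m,k)$ if and only if every divisor $d$ of $m$ with $3\le d<k$ divides $k$. More generally, we determine when it holds for all shapes with a given bound on the column lengths. The positive results follow from a criterion that contains both cyclic sieving theorems of Lee and Oh.

## 1. Introduction

Let $\theta=\lambda/\mu$ be a skew shape, and let $\mathrm{SSYT}_k(\theta)$ be the set of its semistandard tableaux with entries in $\{1,\dots,k\}$. Write
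$$m\theta=m\lambda/m\mu,\qquad f_{\theta,k}(q)=s_\theta(1,q,\dots,q^{k-1}),\qquad \omega_d=e^{2\pi\sqrt{-1}/d}.$$
The residue $n\bmod d$ is taken in $\{0,\dots,d-1\}$.

Call $\theta$ **$(m,k)$-sieving** if a cyclic group $\langle c\rangle$ of order $m$ has an action on $\mathrm{SSYT}_k(\theta)$ in which each $c^j$ has exactly $f_{\theta,k}(\omega_m^j)$ fixed points. This is the cyclic sieving phenomenon of Reiner, Stanton and White [RSW].

### Previous results

Alexandersson and Amini [AA] conjectured, and Oh and Park [OP] proved, that every stretched straight shape $m\lambda$ is $(m,k)$-sieving. Alexandersson, Pfannerer, Rubey and Uhlin [APRU, Conjecture 50] conjectured the same for every stretched skew shape $m\theta$.

Lee and Oh [LO] disproved this by computer for $(m,k)=(9,4)$ and $\theta=(3,3,2,1)/(2,1)$. They proved that a shape whose row lengths are all divisible by $m$ is $(m,k)$-sieving in two cases:

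- when $m\mid k$, which is their main theorem;
- when the shape is a border strip.

They asked for a sharp condition under which the conjecture holds. Kumari [K] generalized their main theorem by replacing the condition on row lengths with a sign condition, and also treated supertableaux. Her result still assumes $m\mid k$. To my knowledge, these are the strongest previous results on the conjecture.

### New results

**Theorem A.** *Let $m\ge1$ and $1\le L\le k$. The following are equivalent.*

1. *The shape $m\theta$ is $(m,k)$-sieving for every skew shape $\theta$ whose columns have at most $L$ cells.*
2. *Every divisor $d\ge3$ of $m$ satisfies at least one of the conditions*
$$d\mid k,\qquad\quad k\bmod d\ \ge\ L,\qquad\quad L=2\text{ and }d\text{ is even}.$$

A shape with a column longer than $k$ has no tableaux and is trivially sieving. So the case $L=k$ decides the conjecture for every pair $(m,k)$.

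**Corollary B.** *The shape $m\theta$ is $(m,k)$-sieving for every skew shape $\theta$ if and only if every divisor $d$ of $m$ with $3\le d<k$ divides $k$.*

For example, the conjecture is true for $m=2$ and all $k$, for $k\le3$ and all $m$, and whenever $m$ and $k$ are powers of the same prime.

For $L=2$, condition 2 says that $\gcd(m,k-1)$ has no odd prime factor. This condition fails for the Lee–Oh counterexample. It holds for their computed positive example, $\theta=(3,3,1)/(2,1)$ with $(m,k)=(4,6)$.

The positive half of Theorem A comes from a statement about arbitrary skew shapes. Fix $\theta=\lambda/\mu$ and $k$, let $\ell=\ell(\lambda)$, and put
$$\alpha_i=\lambda_i-i,\qquad \beta_j=\mu_j-j,\qquad M_{ij}=\alpha_i-\beta_j,\qquad \delta_d=(-k)\bmod d .$$
Call a permutation $w\in S_\ell$ *$d$-admissible* if $M_{i,w(i)}\ge0$ and $M_{i,w(i)}\bmod d\le\delta_d$ for all $i$.

- We call $d$ **tame** if every $d$-admissible $w$ satisfies $d\mid M_{i,w(i)}$ for all $i$. In particular, every divisor of $k$ is tame.
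- We call $d$ **special** if $d$ is even, $k\equiv1\pmod d$, all parts of $\lambda$ and $\mu$ are divisible by $d$, and either $d=2$ or all columns of $\theta$ have at most two cells.

**Theorem C.** *Suppose that every divisor of $m$ is tame or special. Then $\theta$ is $(m,k)$-sieving if and only if $f_{\theta,k}(\omega_d)\ge0$ for all $d\mid m$. These inequalities hold whenever $m$ divides all row lengths of $\theta$.*

The case $m\mid k$ of Theorem C is essentially Kumari's result. The new content is the case $m\nmid k$.

**Corollary D.** *Let $m$ divide all row lengths of $\theta$. Suppose that for each $d\mid m$, no nonnegative $M_{ij}$ with $i>j$ satisfies $1\le M_{ij}\bmod d\le\delta_d$. Then $\theta$ is $(m,k)$-sieving.*

This contains both theorems of Lee and Oh. If $m\mid k$, then every $\delta_d$ is zero. If $\theta$ is a border strip, then $M_{ij}\le0$ for all $i>j$.

Finally, some additional hypothesis on the shape is needed to go beyond $m\mid k$.

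**Theorem E.** *Every skew shape with row lengths divisible by $m$ is $(m,k)$-sieving if and only if $m\mid k$ or $k=1$.*

As in [OP] and [LO], we prove that the actions exist. We do not describe them by a natural operation on tableaux.

## 2. Jacobi–Trudi determinants

For a power series $H=\sum_{n\ge 0} H_nt^n$, set $H_n=0$ for $n<0$ and define
$$s_\theta[H]=\det\bigl(H_{M_{ij}}\bigr)_{1\le i,j\le\ell}.$$
The Jacobi–Trudi identity [M, I.(5.4)] says that $s_\theta\bigl[\prod_i(1-x_it)^{-1}\bigr]=s_\theta(x_1,x_2,\dots)$.

We use the following consequence repeatedly.

> **(P)** If $u_1\ge\dots\ge u_n$ and $v_1\ge\dots\ge v_n$ are integers, then $\det(h_{u_i-v_j})$ is zero or a skew Schur function.

Indeed, the determinant vanishes if either sequence has a repeated entry. It also vanishes if some $u_i<v_i$, since then all entries in rows $\ge i$ and columns $\le i$ are zero. Otherwise it is a Jacobi–Trudi determinant.

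The next lemma is a form of the classical Littlewood factorization; compare [M, I.5, Example 24].

**Lemma 1.** *Let $K=\prod_{j=0}^a(1-y_jt^d)^{-1}$. Then $s_\theta[K]$ or its negative lies in $\mathbb N[y_0,\dots,y_a]$. If $d$ divides all row lengths of $\theta$, then $s_\theta[K]$ itself does.*

*Proof.* The $(i,j)$ entry is $h_{\lfloor\alpha_i/d\rfloor-\lfloor\beta_j/d\rfloor}(y)$ if $\alpha_i\equiv\beta_j\pmod d$, and is zero otherwise. Group the rows by $\alpha_i\bmod d$ and the columns by $\beta_j\bmod d$, keeping the order within each group.

If some residue has different numbers of rows and columns, the determinant is zero. Otherwise the matrix becomes block diagonal, and (P) applies to each block. If $d$ divides all row lengths, then $\alpha_i\equiv\beta_i$ for all $i$. The rows and columns then undergo the same permutation, so no sign arises. ∎

**Lemma 2.** *Let $d$ be tame, let $K$ be a power series in $t^d$, and let $P$ be a polynomial with $P(0)=1$ and $\deg P\le\delta_d$. Then $s_\theta[PK]=s_\theta[K]$.*

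*Proof.* Since $\delta_d<d$, we have $(PK)_{du+v}=P_vK_{du}$ for $0\le v<d$. Hence only $d$-admissible permutations contribute to either determinant. These use only indices divisible by $d$, where the coefficients of $PK$ and $K$ agree. ∎

**Lemma 3.** *Let $d$ divide all row lengths of $\theta$. Suppose that no nonnegative $M_{ij}$ with $i>j$ satisfies $1\le M_{ij}\bmod d\le\delta_d$. Then $d$ is tame.*

*Proof.* Let $\rho_i$ be the common residue of $\alpha_i$ and $\beta_i$ modulo $d$, and let $w$ be $d$-admissible. We must show that $\rho$ is constant on each cycle of $w$.

Suppose it is not constant on some cycle, and let $i_0$ be the least element of that cycle. Going backwards along the cycle from $i_0$, let $i$ be the first element with $\rho_i\ne\rho_{i_0}$. Then $i>i_0$, and the elements $w(i),w^2(i),\dots,i_0$ all have $\rho$-value $\rho_{i_0}$.

Let $j$ be the first of these elements that is smaller than $i$. Then $w^{-1}(j)\ge i$, so
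$$M_{ij}\ge M_{w^{-1}(j),\,j}\ge0 .$$
Also $M_{ij}\equiv\rho_i-\rho_{i_0}\equiv M_{i,w(i)}\pmod d$. This residue is nonzero and at most $\delta_d$, contrary to the hypothesis. ∎

## 3. Positivity with one extra variable

Special divisors lead to alphabets made of full orbits of $d$th roots of unity together with one extra variable. For straight shapes such specializations factor; see [Al, §6.1], where the extension to skew shapes is raised as a question. We need only positivity.

Recall that skew Schur polynomials in $y=(y_1,\dots,y_a)$ or in $(1,y_1,\dots,y_a)$ are Schur positive in $y$, and so are their products. We count $0$ as Schur positive.

**Proposition 4.** *Let $d$ be even and $\theta=\lambda/\mu$. Suppose that $d=2$, or that all columns of $\theta$ have at most two cells. Then*
$$s_{d\theta}\Bigl[(1-t)^{-1}\prod_{j=1}^a(1-y_jt^d)^{-1}\Bigr]$$
*is Schur positive in $y$. In particular, it lies in $\mathbb N[y_1,\dots,y_a]$.*

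*Proof.* Write $h_n=h_n(y)$ and $G_n=h_n(1,y)=\sum_{n'\le n}h_{n'}$. For every integer $n$, the coefficient of $t^n$ in the displayed series is $G_{\lfloor n/d\rfloor}$. So we must study $\det A$, where
$$A_{ij}=G_{\lambda_i-\mu_j+\lfloor (j-i)/d\rfloor}.$$

**The case $d=2$.** Put $u_i=\lambda_i-\lceil i/2\rceil$ and $v_j=\mu_j-\lfloor j/2\rfloor$. Both sequences weakly decrease. The subscript in $A_{ij}$ equals $u_i-v_j+1$ if $i$ and $j$ are both odd, and $u_i-v_j$ otherwise. Thus $A=X+Y$, where
$$X_{ij}=G_{u_i-v_j},\qquad Y_{ij}=\begin{cases}h_{u_i+1-v_j}&\text{if $i$ and $j$ are odd},\\0&\text{otherwise.}\end{cases}$$
Writing $\Sigma I$ for the sum of the elements of $I$, we have
$$\det A=\sum_{|I|=|J|}(-1)^{\Sigma I+\Sigma J}\det Y_{I,J}\,\det X_{I^c,J^c}.$$
A term vanishes unless $I$ and $J$ consist of odd numbers. In that case its sign is $+1$, and both minors are Schur positive by (P).

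**The case of columns with at most two cells.** Now $\lambda_i\le\mu_j$ whenever $i\ge j+2$. For $n\ge 0$ define
$$X_{ij}=G_{\lambda_i-\mu_j-1},\qquad Y^{(n)}_{ij}=\begin{cases}h_{\lambda_i-\mu_j+n}&\text{if }i\le j-nd,\\0&\text{otherwise.}\end{cases}$$
Then $A=X+\sum_{n\ge0}Y^{(n)}$. For $i\le j$ this follows from $G_n-G_{n-1}=h_n$. For $i=j+1$ we have $A_{ij}=X_{ij}$, and for $i\ge j+2$ both sides vanish. All minors of $X$ are Schur positive by (P).

Expand $\det A$ by linearity in each column. Each term is the determinant of a matrix whose $j$th column is the $j$th column of $X$ or of some $Y^{(n)}$. This matrix vanishes below the subdiagonal, and the subdiagonal entry of every $Y$-column is zero. Cutting after each $Y$-column therefore makes it block upper triangular. A diagonal block with no $Y$-column contributes a minor of $X$.

Consider any other diagonal block. It has indices $b,\dots,j$, its last column comes from some $Y^{(n)}$, and its other columns come from $X$. Put $j'=j-nd$. If $j'<b$, the last column is zero.

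Otherwise, move the last column $nd$ places to the left. This preserves the determinant **because $d$ is even**. The columns now in positions $b,\dots,j'$ vanish below row $j'$. So the determinant is a minor of $X$ times the determinant with rows $b\le i\le j'$ and columns
$$G_{\lambda_i-\mu_b-1},\ \dots,\ G_{\lambda_i-\mu_{j'-1}-1},\ \ h_{\lambda_i-\mu_j+n}.$$

We have $G_{\lambda_i-\mu_e-1}=\sum_{v>\mu_e}h_{\lambda_i-v}$. Replace each $G$-column after the first by its difference with the preceding original $G$-column, and expand. This gives the sum of $\det(h_{\lambda_i-v_e})_{b\le i,e\le j'}$ over all integer sequences with
$$v_b>\mu_b\ge v_{b+1}>\mu_{b+1}\ge\dots\ge v_{j'-1}>\mu_{j'-1},\qquad v_{j'}=\mu_j-n .$$
Every such sequence is decreasing, so every term is Schur positive by (P). ∎

## 4. Existence of the actions

### Proof of Theorem C

Write $f=f_{\theta,k}$. The inequalities $f(\omega_d)\ge0$ are clearly necessary.

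For $d\mid m$, write $k=ad+r$ with $1\le r\le d$. Then $\delta_d=d-r$ and $a+1=\lceil k/d\rceil$. Define
$$R_d(q,t)=\prod_{i=0}^{r-1}(1-\omega_d^it)\prod_{j=1}^a(1-q^jt^d),\qquad g_d(q)=s_\theta[1/R_d(q,t)].$$
Then $g_1=f$. Since $R_d(1,t)=\prod_{i=0}^{k-1}(1-\omega_d^it)$, we also have $g_d(1)=f(\omega_d)$.

**Step 1.** *Either $g_d$ or $-g_d$ lies in $\mathbb N[q]$. If $m$ divides all row lengths, then $g_d\in\mathbb N[q]$.*

If $d$ is special, then $r=1$, and Proposition 4 with $y_j=q^j$ gives $g_d\in\mathbb N[q]$. If $d$ is tame, write
$$\frac1{R_d(q,t)}=\prod_{i=r}^{d-1}(1-\omega_d^it)\cdot\prod_{j=0}^a(1-q^jt^d)^{-1}.$$
The first product has degree $\delta_d$, so Lemma 2 allows us to drop it. Now apply Lemma 1.

Setting $q=1$ proves the last assertion of the theorem. From now on assume that $f(\omega_d)\ge0$ for all $d\mid m$. The coefficients of $g_d$ all have the same sign and have a nonnegative sum. Hence $g_d\in\mathbb N[q]$ for every $d\mid m$.

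**Step 2.** *If $D=de$ divides $m$ and $\eta$ is any primitive $e$th root of unity, then $g_d(\eta)=f(\omega_D)$.*

Suppose that $D$ is special. Then $k\equiv1\pmod D$, so $r=1$ and $e\mid a$. Hence
$$R_d(\eta,t)=(1-t)(1-t^D)^{a/e}=R_D(1,t),$$
which proves the claim.

Suppose that $D$ is tame, and put $b=\lceil k/D\rceil$. The polynomial $R_d(\eta,t)$ has degree $k$ and divides $\prod_{j=0}^a(1-\eta^jt^d)$. Since $a+1\le eb$, it also divides
$$\prod_{j=0}^{eb-1}(1-\eta^jt^d)=(1-t^D)^b.$$
Thus $1/R_d(\eta,t)=P(t)(1-t^D)^{-b}$, where $P(0)=1$ and $\deg P=Db-k=\delta_D$. Lemma 2 gives
$$g_d(\eta)=s_\theta[(1-t^D)^{-b}].$$
The right side depends only on $D$. Taking $(d,\eta)=(D,1)$ shows that it equals $f(\omega_D)$.

**Step 3.** We now count orbits, as in the existence criterion of [AA]. Let $N_d\in\mathbb N$ be the sum of the coefficients of $q^j$ in $g_d$ over all $j\equiv1\pmod{m/d}$. The primitive $e$th roots of unity sum to $\operatorname{Mob}(e)$, where $\operatorname{Mob}$ is the Möbius function. So Step 2 gives
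$$\frac md\,N_d=\sum_{\eta^{m/d}=1}\eta^{-1}g_d(\eta)=\sum_{e\mid m/d}\operatorname{Mob}(e)\,f(\omega_{de}).$$
By Möbius inversion,
$$f(\omega_d)=\sum_{D:\ d\mid D\mid m}\frac mD\,N_D.\tag{1}$$

By (1) with $d=1$, we can partition $\mathrm{SSYT}_k(\theta)$ into blocks, with $N_D$ blocks of size $m/D$ for each $D\mid m$. Let $c$ permute each block cyclically.

A group element of order $d$ fixes a block of size $m/D$ pointwise if $d\mid D$, and has no fixed point in it otherwise. By (1), it has $f(\omega_d)$ fixed points. Finally, Step 2 applied to $g_1=f$ shows that $f$ has the same value at all primitive $d$th roots of unity. So $\theta$ is $(m,k)$-sieving. ∎

Corollary D follows from Theorem C and Lemma 3.

### Proof of Theorem A, 2 ⇒ 1

Let the columns of $\theta=\lambda/\mu$ have at most $L$ cells. We check that each $d\mid m$ is tame or special for $m\theta$.

If $d\mid k$, then $d$ is tame.

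Suppose that $k\bmod d\ge L$, so that $\delta_d\le d-L$. For the shape $m\theta$ we have $M_{ij}=m(\lambda_i-\mu_j)-(i-j)$. If $i>j$ and $M_{ij}\ge0$, then $\lambda_i>\mu_j$, so some column of $\theta$ meets all the rows $j,\dots,i$. Hence $i-j\le L-1$, and
$$M_{ij}\bmod d=d-(i-j)>\delta_d .$$
By Lemma 3, $d$ is tame.

In all remaining cases, condition 2 gives either $d=2$, or $L=2$ with $d$ even. In both cases $k\equiv1\pmod d$, so $d$ is special. Theorem C now applies. ∎

## 5. Counterexamples

**Proposition 5.** *Let $d\ge3$ and $k=ad+r$, with $a\ge1$ and $1\le r\le d-1$. Choose $\theta$ from the table, where exponents denote repeated parts. Then, for some integer $\nu$, the sequence $N^{-\nu}f_{Nd\theta,k}(\omega_d)$ converges to a negative real number as $N\to\infty$.*

| Case | Condition | $\theta$ | Longest column |
|---|---|---|---|
| I | $2\le r\le d-2$ | $(3,2^r)/(1,1)$ | $r+1$ |
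| II | $r=d-1$ | $(5,4^{d-1},2,2)/(3,3,1^{d-1})$ | $r+1$ |
| III | $r=1$, $d$ odd | $(d,d,d-1,\dots,1)/(d-1,\dots,1)$ | $2$ |
| IV | $r=1$, $d$ even | $((d-1)^3,d-2,\dots,1)/((d-2)^2,d-3,\dots,1)$ | $3$ |

For $d=3$, the shape in Case III is the one found by Lee and Oh.

*Proof.* Put $\omega=\omega_d$, and define
$$Q(t)=\prod_{i=0}^{r-1}(1-\omega^it),\qquad \frac{1-t^d}{Q(t)}=\sum_{v=0}^{d-1}c_vt^v .$$
Extend $c_v$ to all integers $v$ with period $d$. Then $1/Q=\sum_{v\ge0}c_vt^v$, and
$$c_0=1,\qquad c_1=1+\omega+\dots+\omega^{r-1},\qquad c_{-1}=\dots=c_{-(r-1)}=0.\tag{2}$$
For any shape $\kappa$ we have $f_{\kappa,k}(\omega)=s_\kappa[H]$, where $H=Q(t)^{-1}(1-t^d)^{-a}$. The coefficients of $H$ are
$$H_n=c_n\binom{\lfloor n/d\rfloor+a}{a}\qquad(n\ge0).\tag{3}$$
Formulas (2) and (3) also hold when $a=0$ or $d=2$, which we use in Section 6.

Write $x_+=\max(x,0)$. Since $a\ge1$, formula (3) gives
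$$\lim_{N\to\infty}(a!\,N^{-a})^{\ell}\,f_{Nd\theta,k}(\omega)=\Delta:=\det\bigl(c_{j-i}\,(\lambda_i-\mu_j)_+^{\,a}\bigr).$$
In Cases I and II we show that $\Delta<0$.

**Case I.** Here $\ell=r+1$. Divide columns $3,\dots,r+1$ by $2^a$. The resulting matrix agrees with $(c_{j-i})$ except in the first row, which is
$$(3/2)^a\,(c_0,\dots,c_r)+\gamma\,(c_0,c_1,0,\dots,0),\qquad \gamma=2^a-(3/2)^a>0 .$$

Define $z_1,\dots,z_{r+1}$ by
$$\sum_jz_jt^{j-1}=\prod_{n=0}^{r-1}(1-\omega^{-n}t),$$
so that $z_1=1$ and $z_2=-\overline{c_1}$. By partial fractions, the function $v\mapsto c_v$ is a linear combination of the functions $v\mapsto\omega^{nv}$ with $0\le n<r$. Hence $\sum_jc_{j-i}z_j=0$ for every $i$.

Replace the first column by the sum over $j$ of $z_j$ times column $j$. It becomes $(\gamma(1-|c_1|^2),0,\dots,0)^{T}$. The submatrix on rows and columns $2,\dots,r+1$ is unitriangular by (2). Therefore
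$$\Delta=2^{a(r-1)}\,\gamma\,(1-|c_1|^2).$$
This is negative, because $|c_1|=\sin(\pi r/d)/\sin(\pi/d)>1$ for $2\le r\le d-2$.

**Case II.** Here $\ell=d+2$ and $(1-t^d)/Q=1-\omega^{-1}t$. Multiplying each entry $(i,j)$ by $\omega^{j-i}$ preserves the determinant. It replaces $c_{j-i}$ by $\varepsilon_{j-i}$, where
$$\varepsilon_v=\begin{cases}1&\text{if }v\equiv0\pmod d,\\-1&\text{if }v\equiv1\pmod d,\\0&\text{otherwise.}\end{cases}$$
For $3\le i\le d-1$, row $i$ now has $3^a$ in column $i$, has $-3^a$ in column $i+1$, and is otherwise zero.

Add columns $3,\dots,d-1$ to column $d$. Rows $3,\dots,d-1$ are then supported on columns $3,\dots,d-1$, where they form a triangular block with diagonal entries $3^a$. This block is empty if $d=3$. The remaining indices are $1,2,d,d+1,d+2$, and we obtain
$$\Delta=3^{a(d-3)}\det\begin{pmatrix}2^a&-2^a&0&4^a&-5^a\\0&1&-3^a&0&4^a\\-1&0&3^a&-3^a&0\\0&0&0&1&-2^a\\0&0&-1&0&2^a\end{pmatrix}.$$
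Add $2^a$ times the sum of the third and fourth columns to the fifth. It becomes $(8^a-5^a,\,4^a-6^a,\,0,0,0)^T$. Expanding along the last two rows gives
$$\Delta=-3^{a(d-3)}\,(12^a-2\cdot8^a+5^a).$$
The last factor equals $1$ for $a=1$. It is positive for $a\ge2$, since then $12^a>2\cdot8^a$.

**A formula for $r=1$.** In the remaining cases we need a lower-order term. The following argument works for every $d\ge2$ and $a\ge1$.

Consider shapes $\kappa=\kappa(N)$ with a fixed number $\ell$ of rows and with all parts $O(N)$. Let $M_{ij}$ be their Jacobi–Trudi indices. Let $I$ and $J$ be fixed sets of the same size $p$ such that

- the outer partition has equal parts in positions $i,i+1$ for each $i\in I$;
- the inner partition has equal parts in positions $j-1,j$ for each $j\in J$.

In the matrix $(H_{M_{ij}})$, subtract row $i+1$ from row $i$ simultaneously for all $i\in I$. Then subtract column $j-1$ from column $j$ simultaneously for all $j\in J$. These operations preserve the determinant.

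The $(i,j)$ entry becomes the coefficient of $t^{M_{ij}}$ in $H$, in $(1-t)H$, or in $(1-t)^2H$, according as none, one or both of $i\in I$ and $j\in J$ hold. Here $(1-t)H=(1-t^d)^{-a}$, and $E=(1-t)^2H$ has coefficients
$$E_n=\varepsilon_n\binom{\lfloor n/d\rfloor+a-1}{a-1}\qquad(n\ge0).$$

So the entries in rows $I$ or columns $J$ are $O(N^{a-1})$, and all others are $O(N^a)$. A permutation that does not map $I$ onto $J$ uses at least $p+1$ entries of the first kind. Consequently
$$f_{\kappa,k}(\omega)=(-1)^{\Sigma I+\Sigma J}\det(E_{M_{ij}})_{I,J}\,\det(H_{M_{ij}})_{I^c,J^c}+O(N^{a\ell-p-1}).\tag{4}$$

**Case III.** Take $\kappa=Nd\theta$, with $\ell=d+1$, $I=\{1\}$ and $J=\{d+1\}$. The $H$-minor in (4) is upper triangular, with all diagonal entries equal to $H_{Nd-1}\sim N^a/a!$. The $E$-minor is $E_{Nd^2+d}$, which is asymptotic to a positive multiple of $N^{a-1}$. The sign is $(-1)^{d+2}=-1$. So the claim holds with $\nu=a\ell-1$.

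**Case IV.** Take $\kappa=Nd\theta$, with $\ell=d+1$, $I=\{1,2\}$ and $J=\{2,d+1\}$. The $H$-minor has rows $3,\dots,d+1$ and columns $1,3,4,\dots,d$. It is upper triangular with diagonal $H_{Nd-2},H_{Nd-1},\dots,H_{Nd-1}$.

The four indices in the $E$-minor grow linearly in $N$, and their residues modulo $d$ are
$$\begin{pmatrix}1&0\\0&d-1\end{pmatrix}.$$
Since $d\ge4$, we have $\varepsilon_{d-1}=0$. So the $E$-minor is asymptotic to a negative multiple of $N^{2a-2}$. The sign in (4) is $(-1)^{d+6}=1$. The claim holds with $\nu=a\ell-2$. ∎

### Proof of Theorem A, 1 ⇒ 2

Suppose that a divisor $d\ge3$ of $m$ violates condition 2, and let $r=k\bmod d$. Then $1\le r<L\le k$, so $k=ad+r$ with $a\ge1$. Moreover $L\ge3$ if $d$ is even. Hence the shape $\theta$ of Proposition 5 has columns with at most $L$ cells.

Take $N=nm/d$ with $n$ large. Then $Nd\theta=m(n\theta)$, and $n\theta$ has the same longest column length as $\theta$. By Proposition 5, $f_{m(n\theta),k}(\omega_d)$ is not a nonnegative integer. So $m(n\theta)$ is not $(m,k)$-sieving. ∎

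**Remark.** Lee and Oh [LO, §6] cite [A] as proving the conjecture when $\gcd(k,|m\theta|)=1$. The cyclic group in [A] has order $k$ rather than $m$, so that is a different statement. Coprimality does not suffice for the conjecture: Case II with $m=d=3$ and $k=5$ gives counterexamples with $27N$ cells for every large $N$.

## 6. Proof of Theorem E

If $m\mid k$, apply Corollary D. If $k=1$, then $f_{\theta,1}$ is the constant $0$ or $1$, and the trivial action works.

Now assume that $k\ge2$ and $m\nmid k$. We find a shape with row lengths divisible by $m$ that is not $(m,k)$-sieving.

**The case $k>m\ge3$.** Apply Proposition 5 with $d=m$.

**The case $m=2$.** Here $k=2a+1$ with $a\ge1$. Take
$$\kappa=(6N+1,\,6N+1,\,4N,\,2N)/(4N+1,\,2N+1),$$
whose row lengths are $2N,4N,4N,2N$. Apply (4) with $d=2$, $I=\{1\}$ and $J=\{4\}$.

The $H$-minor is upper triangular with diagonal $H_{2N-1},H_{2N-2},H_{2N-1}$. The $E$-minor is $E_{6N+4}>0$, and the sign is $-1$. So $f_{\kappa,k}(-1)$ is asymptotic to a negative multiple of $N^{4a-1}$.

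**The case $2\le k<m$.** Use (2) and (3) with $d=m$, $r=k$ and $a=0$, so that $H_n=c_n$ for $n\ge0$. The leading coefficient of $(1-t^m)/Q$ is
$$c_{-k}=c_{m-k}=(-1)^{k-1}\omega^{-k(k-1)/2}.$$

Let $\theta=\lambda/\mu$ have $k+3$ rows, each of length $2m$. Choose the overlaps $o_i=\lambda_{i+1}-\mu_i$ of consecutive rows to be
$$(o_1,\dots,o_{k+2})=(2,1,1,2,\dots,2).$$
Exactly $k$ of them equal $2$, including the first and the last.

We have $M_{ij}<0$ for $i\ge j+2$, and $M_{i+1,i}=o_i-1$. For $i\le j$,
$$M_{ij}=2m(j-i+1)-\sum_{i\le n<j}(o_n-1)>0 .$$
By (2), the entry $H_{M_{ij}}$ with $i\le j$ equals $1$ if $i=j$ or $i,j\in\{2,3,4\}$. It equals $c_{-k}$ in the corner $(1,k+3)$, and it is zero otherwise.

If the corner entry is replaced by zero, the matrix becomes block lower triangular. Its diagonal block on $\{2,3,4\}$ has two rows equal to $(1,1,1)$, so its determinant is zero. Hence $f_{\theta,k}(\omega)$ is the corner entry times its cofactor:
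$$f_{\theta,k}(\omega)=(-1)^{k}\,c_{-k}\,c_1^{\,k}=-\left(\frac{\sin(\pi k/m)}{\sin(\pi/m)}\right)^{k}<0 .$$
So $\theta$ is not $(m,k)$-sieving. ∎
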